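\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{Thermodynamic Limit of the Modulated Scale-free Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nodes are placed one at a time at random in $d$ dimensions, and each links to a predecessor of degree $k$ at distance $\ell$ with probability proportional to $k\ell^{\alpha}$. We prove that this network has a unique thermodynamic limit throughout the stretched exponential phase $\alpha<-d$. The distributions of the degrees and of the rescaled link lengths converge to non-random limits, with errors bounded by a negative power of the number of nodes. The limiting degree distribution depends neither on the density of the nodes nor on the boundary. Both ends of the link length scaling function are obtained with their amplitudes, and its tail carries a logarithm at $\alpha=-2d$.
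\end{abstract}
\maketitle

Many networks, the Internet among them, grow in a physical space where long links are costly \cite{yook}. If space is ignored, attachment in proportion to the degree produces the Barab\'asi--Albert (BA) network, whose degree distribution decays as $k^{-3}$ \cite{ba}. Manna and Sen \cite{ms} studied the following spatial version. Nodes are dropped uniformly into the unit cube with periodic boundaries. The second node is joined to the first, and every later node is joined to one predecessor $i$, chosen with probability
\begin{equation}
\pi_i\propto k_i\,\ell^{\alpha}, \label{model}
\end{equation}
where $\ell$ is the distance to $i$. Their simulations showed a transition from a power law to a stretched exponential degree distribution. They also argued that the link length distribution $D(\ell)$ varies as $\ell^{\delta}$, with $\delta=\max(\alpha+d-1,-d-1)$. For $\cT$ nodes in $d=2$ they found a data collapse of the form
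\begin{equation}
D(\ell)\sim \cT^{1/d}\,\cG(\ell\,\cT^{1/d}). \label{collapse}
\end{equation}

The transition is now known to lie at $\alpha=-d$, as was seen numerically for $d=1$ in Ref.~\cite{xs}. Above it, in a homogeneous space, the degree distribution converges to that of the BA network \cite{jordan}. Below it, Jordan and Wade \cite{jw} proved a stretched exponential bound on the upper limit of the fraction of nodes of large degree. Balister {\it et al.} \cite{balister} proved that the transition is sharp. They also obtained the stretching exponent $1-d/|\alpha|$ and the exponent $\delta$, and showed that in the scale-free phase the boundary and the density of the nodes alter the degree exponent.

These results bound the distributions or give their exponents. We know of no proof, for any finite $\alpha<-d$, that the distributions converge at all. Convergence is known for $\alpha=-\infty$, where each node joins its nearest predecessor and the degrees play no part. It is also known for certain kernels steeper than every power, which reduce to that case \cite{jw,penrose}. Jordan and Wade showed that this reduction fails for every power law.

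In this paper we prove convergence for all $d\ge1$ and all $\alpha<-d$. We write $s=-\alpha$ and $\theta=d/s<1$. The volume of the unit ball is $v$, angular brackets denote expectations, and $\simeq$ means that a ratio tends to one. The positive constants $C,c,\kappa$ may change from line to line. There are three results.

(A) {\it Let nodes arrive in all of $\mathbb R^d$, from time zero, at unit rate per unit volume, with their choices realized by Eq.~(\ref{rule}) below. There is an almost surely unique network $G_\infty$ in which every node obeys the rule and all degrees are finite at finite times.}

Let $P(k)$ be the density of nodes of degree $k$ in $G_\infty$ at time 1. Let $\Lambda$ be the length of the link of a node added at the origin at that time, and put
\begin{equation}
\cG(x)=d\,x^{-d-1}\langle\Lambda^d\,\mathbf 1_{\Lambda\le x}\rangle. \label{G}
\end{equation}
In the network of $\cT$ nodes, let $H_\cT(x)$ be the fraction of links of length at most $x\cT^{-1/d}$, and $P_\cT(k)$ the fraction of nodes of degree $k$.

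(B) {\it The error
\begin{equation}
\sup_x\Big|H_\cT(x)-\int_0^x\cG\Big|+\sum_k|P_\cT(k)-P(k)| \label{error}
\end{equation}
has mean at most $C\cT^{-\kappa}$ and tends to zero almost surely. If instead the nodes are drawn from a convex body with free boundary, with any density bounded away from zero and infinity, then $P_\cT(k)$ tends almost surely to the same $P(k)$.}

(C) {\it As $x\to0$, $\cG(x)\simeq\frac12 dv\,x^{d-1}$. As $x\to\infty$,
\begin{equation}
\cG(x)\simeq
\begin{cases}
\dfrac{d^2vA}{2d+\alpha}\,x^{\alpha+d-1}, & -2d<\alpha<-d,\\[2mm]
d^2vA\,x^{-d-1}\ln x, & \alpha=-2d,\\[1mm]
d\,\langle\Lambda^d\rangle\,x^{-d-1}, & \alpha<-2d.
\end{cases} \label{tails}
\end{equation}
Here $A=2\langle1/\Phi(0)\rangle$, where $\Phi(\bx)=\sum_jk_j|\bx-\bx_j|^{\alpha}$ is evaluated in $G_\infty$ at time 1. The amplitudes are positive and finite.}

The difficulty is feedback. One changed link changes two degrees, which change later links, and there is no small parameter to damp this cascade. We use geometry instead. The nodes that matter to a given point at time $t$ lie within a distance of order $t^{-1/d}$. Its past is therefore essentially a line with coordinate $\ln t$, and a line can be cut by arbitrarily rare barriers. Most of the work is to show that long links do not bypass them.

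Specifically, let the nodes $y=(\bx_y,t_y)$ form a Poisson process of unit intensity in space and time $t>0$, as in Refs.~\cite{penrose,jm}. Space is $\mathbb R^d$ or a torus of any side $L$, and no constant will depend on $L$. Let $r_y$ be the distance from $y$ to its nearest predecessor, or the diameter of the torus if there is none. The degree $k_j(t)$ is one plus the number of links received by $j$ before $t$.

Give each ordered pair of nodes an exponential variable $E_{yj}$ of mean 1, and each node two exponential variables $E'_y,E''_y$ of mean 2, all independent. Put $\tilde E_{yj}=\min(E'_y,E''_y)$ if $j$ is the nearest predecessor of $y$, and $\tilde E_{yj}=E_{yj}$ otherwise. A node $y$ {\it obeys the rule} if it links to the predecessor $j$ that minimizes
\begin{equation}
\tilde E_{yj}\,|\bx_y-\bx_j|^s/k_j(t_y). \label{rule}
\end{equation}
The $\tilde E_{yj}$ are independent exponentials of mean 1, so this reproduces Eq.~(\ref{model}). Almost surely there is no tie for any integer values of the degrees. The construction is invariant under translations and covariant under the rescalings $(\bx,t)\to(\mu\bx,\mu^{-d}t)$.

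By a {\it network} we mean any random set of links, with finite degrees, in which each node either obeys the rule or is {\it idle} and makes no link. The model (\ref{model}) is the network on the torus in which only the first two nodes are idle, their mutual link being already counted in their degrees.

For $t_j<t_y$ define
\begin{gather*}
u_{yj}=t_y^{1/d}|\bx_y-\bx_j|,\qquad a_{yj}=\ln(t_y/t_j),\\
Z_y=\max(1,E'_y)\,\max(1,t_yr_y^d)^{s/d}.
\end{gather*}
For $0<\omega\le1$, call a link $y\to j$ {\it $\omega$-cheap} if
\begin{equation}
\min(1,E_{yj})\,u_{yj}^s\le\omega K Z_y \label{cheap}
\end{equation}
holds with $K=k_j(t_y)$, and hence with every larger $K$. Comparing $j$ with the nearest predecessor in Eq.~(\ref{rule}) shows that every link is 1-cheap. It also shows that if $E''_y\le\omega$, a link from $y$ to any node other than its nearest predecessor is $\omega$-cheap. Given the nodes and $E'$, the inequality (\ref{cheap}) for a fixed $K$ has probability at most $\min(1,\omega KZ_yu_{yj}^{-s})$.

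We first control the empty regions. If any $m$ points with distinct times are added to the Poisson process, then the product over these points satisfies
\begin{equation}
\Big\langle\prod_y Z_y^2\Big\rangle\le C^m. \label{holes}
\end{equation}
To see this, give an added point the class $p\ge1$ if $2^p\le t_yr_y^d<2^{p+1}$, and the class 0 otherwise. For $p\ge1$ the ball of radius $(2^p/t_y)^{1/d}$ about $\bx_y$ receives no node during $(t_y/2,t_y)$. This cylinder has volume at least $c2^p$.

Suppose that several cylinders of class $p$ contain a point $(\bx,t)$. Their centres are within $(2^p/t)^{1/d}$ of $\bx$. They are also at least $(2^p/2t)^{1/d}$ apart, because of any two added points one is a predecessor of the other. Hence at most $C$ of them overlap. An assignment of classes with $m_p$ points in class $p$ therefore has probability at most
\[
\exp\Big(-c\max_{p\ge1}m_p2^p\Big)\le\exp\Big(-c'\sum_{p\ge1}m_p2^{p/2}\Big).
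\]
The sum over assignments now factorizes into $m$ convergent series. Since the $E'_y$ are independent, Eq.~(\ref{holes}) follows.

Next we show that links can be counted as if they were independent. Let $G,G'$ be two networks built on the same variables. Fix a pattern of arrows on $m$ labels, with at most two arrows leaving and at most two entering each label. Consider the $m$-tuples of distinct nodes for which every arrow is an $\omega$-cheap link of $G$ or of $G'$. We claim that their mean density is at most $C^m\prod w_\omega(y,j)$, with one factor
\begin{equation}
w_\omega(y,j)=(1+a_{yj})^{2q}\min(1,\omega u_{yj}^{-s}) \label{w}
\end{equation}
for each arrow $y\to j$. Here $q=1/(1-\theta)$, and $w_\omega=0$ unless $t_j<t_y$.

We use the Mecke formula: the mean of a sum over tuples of distinct Poisson points is the integral of the mean summand, computed with those points added to the process \cite{lp}. For each head $j$ of an arrow, let $t_j^*$ be the time of the latest arrow into it, and put $a_j=\ln(t_j^*/t_j)$. Let $K_j$ be the largest of its two degrees at time $t_j^*$ and the number
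\[
K_j^*=\lceil C_0(1+a_j)^q\rceil.
\]
Call $j$ big if $K_j>K_j^*$. Fix the values of all $K_j$, and let $\bar K$ be their sum over the big nodes.

Let $N$ count the nodes $y$ outside the tuple which, for some big $j$, arrive in $(t_j,t_j^*)$ and satisfy (\ref{cheap}) with $\omega=1$ and $K=K_j$. A big node has received $K_j-1$ links in one of the networks, and each node makes at most one link in each network. Thus $N\ge\bar K/2-2m$. On the other hand,
\[
\int_{t_j<t_y<t_j^*}\min(1,K_ju_{yj}^{-s})\,dy\le CK_j^\theta a_j .
\]
Expand $2^N=\sum_n\binom Nn$, and apply the Mecke formula and Eq.~(\ref{holes}) with $m+n$ added points. This gives
\begin{equation}
\Big\langle2^N\prod_{\rm tuple}Z_y^2\Big\rangle\le C^m\exp\Big(C\sum_{\rm big}K_j^\theta a_j\Big). \label{mgf}
\end{equation}
For large $C_0$ the exponent is at most $\bar K/10$.

The variables $E_{yj}$ of the arrows do not enter $N$. Averaging over them gives a factor at most $K_jZ_y\min(1,\omega u_{yj}^{-s})$ per arrow. Since $2^{N-\bar K/2+2m}\ge1$, the chosen values of $K_j$ contribute at most
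\[
C^me^{-\bar K/5}\prod_jK_j^2\prod_{\rm arrows}\min(1,\omega u_{yj}^{-s}).
\]
Summing over $K_j\ge K_j^*$ proves the claim. The argument bounds the number of tuples by a quantity that does not involve $E''$. The claim therefore remains true conditionally on anything independent of the nodes, the $E_{yj}$ and the $E'_y$.

The same computation bounds a single degree. Let $N_K$ count the nodes that arrive in $(t_j,t_je^a)$ and satisfy (\ref{cheap}) with $\omega=1$. In any network, $k_j(t_je^a)\ge K$ requires $N_K\ge K-1$. As in Eq.~(\ref{mgf}),
\begin{equation}
{\rm Prob}(N_K\ge K-1)\le C\,2^{-K}e^{CK^\theta a}. \label{single}
\end{equation}
Almost surely $N_K<K-1$ for some $K$. So the links that $j$ receives up to a given time come from one finite set of nodes, the same for all networks.

We now trace a difference between two networks back to its cause, in the spirit of disagreement percolation \cite{bm}. Call a node {\it split} if it does not make the same link in $G$ and $G'$. For $\lambda\ge e$ put
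\begin{align*}
\cU&=\{|\bx|\le1,\ e^{-1}<t\le1\},\\
\cR_\lambda&=\{|\bx|\le\lambda,\ \lambda^{-d}\le t\le1\}.
\end{align*}
Let ${\cal S}_\lambda$ be the event that all nodes of $\cR_\lambda$ obey the rule in both networks and yet some node of $\cU$ is split. The central estimate of this paper is
\begin{equation}
{\rm Prob}({\cal S}_\lambda)\le C\lambda^{-\kappa}. \label{stab}
\end{equation}

On ${\cal S}_\lambda$, start from a split node $y_0\in\cU$. If $y_i\in\cR_\lambda$ is split, then by Eq.~(\ref{rule}) one of its two targets, say $j_{i+1}$, has different degrees in $G$ and $G'$ when $y_i$ arrives. Let $y_{i+1}$ be the {\it earliest} node that links to $j_{i+1}$ in exactly one of the networks. It is split and precedes $y_i$. Continue until a node outside $\cR_\lambda$ is reached. Because we always take the earliest node, the $j_i$ are distinct. In particular the two targets of an intermediate node $y_i$ are $j_i$ and $j_{i+1}$.

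Walk along this sequence from $y_0$. If $j_{i+1}$ is itself one of the $y$'s, step from $y_i$ directly to it. Otherwise step to $y_{i+1}$ and call $j_{i+1}$ the pivot of the step. The result is a {\it chain}: a sequence of ever earlier nodes, consecutive ones being joined by a link or by two links to a pivot, with all nodes and pivots distinct.

By Eq.~(\ref{w}), the mean density of any family of disjoint chains is at most the product over their steps $y,y'$ of
\[
Q(y,y')=C\Big[w_1(y,y')+\int w_1(y,j)\,w_1(y',j)\,dj\Big],
\]
where $t_{y'}<t_y$. Consider a class of such families, defined by conditions on the positions and times of the nodes. Its {\it weight} is the integral of this product over the class, summed over the numbers of chains and steps. The probability that several classes have mutually disjoint representatives is at most the product of their weights.

A step has a duration $a=a_{yy'}$, a reduced length $\xi$ and a size $\sigma$, where
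\[
\xi=t_{y'}^{1/d}|\bx_y-\bx_{y'}|,\qquad\sigma=a+\ln(1+\xi).
\]
With $\eta=\frac12\min(1,s-d)$ and any $\beta\ge0$ we have
\begin{multline}
\int Q(y,y')\,e^{\eta\sigma-\beta a}\,dy'\\
\le C\int_0^\infty(1+a)^{4q}e^{-(1-\eta+\beta)a}\,da\le\frac{C}{1+\beta}. \label{step}
\end{multline}
Indeed, in the pivot term $1+\xi\le(1+u_{yj})(1+u_{y'j})$. The integrals over $\bx_{y'}$ and $\bx_j$ give $C/t_{y'}$ and $C/t_y$. The two time integrals have the measure $t_{y'}^2e^{-a'}da'\,da$, where $a'=a_{y'j}$. The direct term is treated in the same way, using $\xi\le u_{yy'}$.

The duration of a chain is $\sum a_i$. Call a chain of duration at most $\tau$ {\it wild} if $\sum(1+\sigma_i)>B\tau$. By Eq.~(\ref{step}), the wild chains that start in a region of volume $V$ have weight at most
\begin{equation}
Ve^{(\beta-\eta B)\tau}\sum_{n\ge1}\Big(\frac{Ce^\eta}{1+\beta}\Big)^n\le Ve^{-\tau}. \label{wild}
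\end{equation}
Here we have fixed $\beta$ so that the ratio of the series is at most $1/2$, and $B=(1+\beta)/\eta$.

The next task is to confine chains near the origin. Give a point the depth $z=-\ln t$ and the reduced radius $\rho=t^{1/d}|\bx|$, and call the region $\rho\le W$ the {\it tube}. An {\it excursion} is a chain $y_0,\dots,y_n$ with $y_0$ in the tube and $y_1,\dots,y_{n-1}$ outside it. Its type consists of the integer part of its starting depth and its duration rounded up to an integer $\tau$. We show that, for a suitable $W$ and all large $\tau$, each excursion of a given type contains a family of disjoint subchains from a fixed class with
\begin{equation}
\text{weight}\le e^{-c\tau}. \label{exc}
\end{equation}
The idea of counting only the longest links of a path, and bounding the gaps between them by their volume, comes from long-range percolation \cite{biskup,trapman}.

Let $\epsilon<1/e$ be small and put $h_0=\lceil\ln(1/\epsilon)\rceil$. Choose $h_1$ so that $\epsilon\sum_{h=h_0}^{h_1}1/h>B$, and set $W=8dBe^{h_1}$. Wild excursions have weight at most $CW^de^{-\tau}$, so consider one that is not wild. Let $N(h)$ be the number of its steps with $\sigma>h$. Since $\sum_{h\ge1}N(h)\le B\tau$, some integer $h\in[h_0,h_1]$ has
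\begin{equation}
N(h)\le\epsilon\tau/h. \label{few}
\end{equation}
Call these $N(h)$ steps long and the others short.

The long steps are few, but their total size is large. The triangle inequality gives $\rho_i\le e^{-a_i/d}\rho_{i-1}+\xi_i$. Put $\psi_i=\ln\max(1,\rho_i/W)$. For $1\le i<n$ we have $\rho_i>W$, and so
\[
\psi_i-\psi_{i-1}\le
\begin{cases}
-a_i/d+2e^h/W, & \text{short step},\\
\ln(1+\xi_i), & \text{long step}.
\end{cases}
\]
Add these inequalities, using $\psi_0=0\le\psi_{n-1}$ and $n\le B\tau$. The last step, if short, lasts at most $h$. We obtain $\tau-1\le h+d\sum_{\rm long}\sigma_i+\tau/4$. For $\tau\ge4(h_1+1)$ this gives
\begin{equation}
\sum_{\rm long}\sigma_i\ge\frac{\tau}{2d}. \label{large}
\end{equation}

Now keep only the long steps. If $\nu\ge1$ short steps separate two of them, the second starts within depth $\nu h$ and reduced distance $\nu e^h$ of the end of the first. That region has volume at most $C[(1+\nu)e^h]^{d+1}$. If $\nu=0$ the two steps share a node and there is nothing to integrate. For the start of the first long step, preceded by $\nu\ge0$ short ones, the volume bound holds with an extra factor $W^d$.

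By Eq.~(\ref{large}) we may insert into the weight the factor
\[
\exp\Big[\eta\Big(\sum_{\rm long}\sigma_i-\frac{\tau}{2d}\Big)+\epsilon\Big(B\tau-\sum\nu\Big)\Big]\ge1.
\]
Integrate from the last long step to the first. By Eq.~(\ref{step}), each contributes at most
\[
C\sum_{\nu\ge0}e^{-\epsilon\nu}[(1+\nu)e^h]^{d+1}\le C\epsilon^{-d-2}e^{(d+1)h}\le e^{C_1h}.
\]
The constant $C_1$ does not depend on $\epsilon$, because $h\ge\ln(1/\epsilon)$. Summing over $h$ and over the values of $N(h)$ allowed by (\ref{few}) bounds the weight by
\[
CW^dh_1\tau\exp\Big[-\frac{\eta\tau}{2d}+(B+C_1)\epsilon\tau\Big].
\]
Fixing $\epsilon$ with $(B+C_1)\epsilon\le\eta/(4d)$ proves Eq.~(\ref{exc}).

We can now prove Eq.~(\ref{stab}), for which we may take $\lambda$ large. Put $z^*=\lfloor(\ln\lambda)/(B+1)\rfloor$, and take the chain constructed on ${\cal S}_\lambda$. If it ends at a depth less than $z^*$, it ends at $|\bx|>\lambda$. Then
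\[
\lambda e^{-z^*/d}<\rho_n\le1+\sum\xi_i\le e^{\sum\sigma_i},
\]
so the chain is wild with $\tau=z^*$. By Eq.~(\ref{wild}) this has probability at most $Ce^{-z^*}$.

Against chains that reach depth $z^*$ we set up the barriers. Starting from depth 1, slice the tube into $M=\lfloor(z^*-1)/\tau_0\rfloor$ windows, each covering a range $\tau_0$ of depths. Attach to each window its own independent sequence of exponentials of mean 2, and give these to its nodes, in order of arrival, as their $E''_y$. Call the window {\it frozen} if the first $n_0$ terms of the sequence are at most $\omega$. Windows freeze with probability $p_0=(1-e^{-\omega/2})^{n_0}>0$, independently of one another and of the nodes, $E_{yj}$ and $E'_y$.

Condition on the set of frozen windows, and let $F$ be their number. At least $F/3$ of them fall under the same one of the following three cases. We choose $\tau_0$, $n_0$ and $\omega$ in that order.

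(i) {\it The window contains no node of the chain.} Cut the chain into excursions at its nodes in the tube. The depth range of such a window is spanned by one excursion. The odd-numbered excursions are mutually disjoint, and so are the even-numbered ones. One of these two sets spans at least $F/6$ frozen windows. Keep its members that span a frozen window, and label each by the first one it spans. They have $\tau\ge\tau_0$ and $\sum\tau\ge\tau_0F/6$. Given the label and $\tau$, there are at most $\tau+1$ types. For large $\tau_0$ we have $\sum_{\tau\ge\tau_0}(\tau+1)e^{-c\tau/2}\le1$. Summing over the sets of labels, Eq.~(\ref{exc}) bounds the probability of this case by $2^Fe^{-c\tau_0F/12}$, which is at most $2^{-F}$ for large $\tau_0$.

(ii) {\it The window contains more than $n_0$ Poisson points.} The numbers of points in the windows are independent, with means at most $CW^d\tau_0$. Choose $n_0$ so that each exceeds it with probability at most $2^{-6}$. This case then has probability at most $2^F2^{-2F}=2^{-F}$.

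(iii) {\it The window contains at most $n_0$ points, one of which is a node of the chain.} That node is an intermediate split node with $E''_y\le\omega$. One of its two links does not go to its nearest predecessor, and is therefore $\omega$-cheap. Select one such link for each window. Since the $j_i$ are distinct, at most two selected links end at any node, and at most one starts there. Each thus touches at most four others, so at least $F/15$ of them are mutually disjoint. Now $\int w_\omega(y,j)\,dj\le C\omega^\theta$. By Eq.~(\ref{w}) this case has probability at most $2^F(CW^d\tau_0\omega^\theta)^{F/15}$, which is at most $2^{-F}$ for small $\omega$.

Averaging over the frozen windows gives
\[
{\rm Prob}({\cal S}_\lambda)\le Ce^{-z^*}+3(1-p_0/2)^M .
\]
Both $z^*$ and $M$ grow in proportion to $\ln\lambda$, so Eq.~(\ref{stab}) is proved.

Result (A) follows quickly. In $\mathbb R^d$, let $G^{(n)}$ be the network in which the nodes with $|\bx|\le2^n$ and $2^{-n}\le t\le2^n$ obey the rule and the rest are idle. It involves finitely many choices, and each minimum in (\ref{rule}) is attained because $s>d$. Space-time is covered by countably many translated and rescaled copies of $\cU$. By Eq.~(\ref{stab}), the probability that $G^{(n)}$ and $G^{(n+1)}$ differ on a given copy is exponentially small in $n$. By the Borel--Cantelli lemma the link of every node is eventually constant. By the remark after Eq.~(\ref{single}), so is every $k_j(t)$. Hence the limit $G_\infty$ has finite degrees and all its nodes obey the rule. Any other such network coincides with it, by Eq.~(\ref{stab}) with $\lambda\to\infty$.

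By construction, $G_\infty$ up to time $t$ is a function of the variables up to time $t$. By uniqueness, this function commutes with translations and rescalings. In particular, as many links enter a unit volume on average as leave it, so $\sum_kkP(k)=2$.

To compare $G_\infty$ with the finite network, take the torus of side $L=\cT^{1/d}$ and stop at time 1. Fix $x$ or $k$. Let $Y$ count the nodes in the unit ball whose link has length at most $x$, or those whose degree is $k$. Let $G$ be either the model on the torus or $G_\infty$. Let $G'$ be the network in which only the nodes of $\cR_\lambda$ that have a predecessor obey the rule. Take $1\ll b\ll\lambda\ll R<L/4$, and exclude four events.

(i) The unit ball has a node born before $b^{-d}$, or the ball of radius $R/2$ has fewer than two nodes born before $\lambda^{-d}$. The probability is at most $Cb^{-d}+C(\lambda/R)^d$. Outside this event, all nodes of $\cR_\lambda$ obey the rule in both networks and have their nearest predecessors in $|\bx|\le R$.

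(ii) Before time 1, a link of $G$ or $G'$ enters the unit ball from $|\bx|>b$. By Eq.~(\ref{w}) with one arrow, the probability is at most $C\int_0^1(t^{1/d}b)^{-\eta}dt\le Cb^{-\eta}$.

(iii) A link of $G'$ ends at $|\bx|>R$. In the same way, the probability is at most $C\lambda^d(\lambda/R)^\eta$.

(iv) A node of $\cR_b$ is split although (i) does not occur. Cover $\cR_b$ by $Cb^d$ copies of $\cU$, whose corresponding copies of $\cR_{\lambda/2b}$ lie in $\cR_\lambda$. By Eq.~(\ref{stab}), the probability is at most $Cb^d(b/\lambda)^\kappa$.

Take $b$ to be a small power of $\lambda$, and $\lambda$ a small power of $R$. Then, except with probability $CR^{-\kappa}$, $Y$ equals the count $Y^R$ obtained by building $G'$ from the nodes in $|\bx|\le R$ alone. Both counts are at most the number of nodes in the unit ball, so $\langle|Y-Y^R|\rangle\le CR^{-\kappa/2}$.

The law of $Y^R$ is the same on the torus as in $\mathbb R^d$, and its translates more than $2R$ apart are independent. Its average over all translations of the torus therefore has variance at most $C(R/L)^d$. The same average of $Y/v$ is the total count divided by $\cT$. With $R=\sqrt L$ we obtain
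\begin{equation}
\Big\langle\Big|\frac{\text{total count}}{\cT}-\frac{\langle Y\rangle_\infty}{v}\Big|\Big\rangle\le C\cT^{-\kappa}, \label{lln}
\end{equation}
uniformly in $x$ and $k$, where the subscript refers to $G_\infty$. The number of nodes at time 1 differs from $\cT$ by $O(\sqrt\cT)$ in mean, and one more node changes the count by at most two. So Eq.~(\ref{lln}) also holds for exactly $\cT$ nodes.

Consider first the link lengths. By scale invariance, the link of a node born at time $t$ in $G_\infty$ has the law of $t^{-1/d}\Lambda$. The limit in Eq.~(\ref{lln}) is thus
\[
\int_0^1{\rm Prob}(\Lambda\le t^{1/d}x)\,dt=\big\langle\max(0,1-\Lambda^d/x^d)\big\rangle .
\]
This equals $\int_0^x\cG$ with $\cG$ given by Eq.~(\ref{G}), and establishes the collapse (\ref{collapse}) in integrated form.

To find the two ends of $\cG$ we need the density $g(\br)$ of the position of the node chosen from the origin at time 1. The sum $\sum_jk_j(1+|\bx_j|)^{-s}$ has a finite mean, so $\Phi$ is finite away from the nodes. By translation invariance,
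\[
g(\br)=\big\langle k_0|\br|^{-s}/\Phi(-\br)\big\rangle_0 ,
\]
where the (Palm) average is over the network seen from a typical node, placed at the origin, of degree $k_0$. The ratio is at most 1 and tends to 1 as $\br\to0$. Hence $g\to1$ and $\langle\Lambda^d\mathbf 1_{\Lambda\le x}\rangle\simeq vx^{2d}/2$, which is the first part of (C).

For large $\br$, let $\bar g(\br)$ be the average of $g$ over the unit ball about $\br$, and $S_\br$ the sum of the degrees in that ball. Then
\[
\bar g(\br)\simeq|\br|^{-s}\,\langle S_\br/\Phi(0)\rangle/v .
\]
The logarithmic age $a$ of a typical node has density $e^{-a}$. Splitting at $a=cK^{1-\theta}$ and using Eq.~(\ref{single}) gives
\begin{equation}
\sum_{k\ge K}P(k)\le C\exp(-cK^{1-\theta}), \label{stretch}
\end{equation}
with the exponent found in Ref.~\cite{balister}. So $S_0$ is square integrable. So is $1/\Phi(0)$, which is at most the $s$-th power of the distance to the nearest node. Both can therefore be approximated in mean square by functions of the variables in a bounded region. Such functions become independent under a large translation, and hence $\langle S_\br/\Phi(0)\rangle\to2v\langle1/\Phi(0)\rangle$. Thus
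\begin{equation}
\bar g(\br)\simeq A|\br|^{-s}. \label{gbar}
\end{equation}

The quantity $\langle\Lambda^d\mathbf 1_{\Lambda\le x}\rangle$ lies between
\[
\int_{1\le|\br|\le x-1}\!\!(|\br|-1)^d\bar g\,d\br
\quad\text{and}\quad
\int_{|\br|\le x+1}\!\!(|\br|+1)^d\bar g\,d\br .
\]
By Eq.~(\ref{gbar}) it has a finite limit if $s>2d$. If $s\le2d$ it is asymptotic to $dvA\int_1^xr^{2d-1-s}dr$. Substitution in Eq.~(\ref{G}) gives Eq.~(\ref{tails}) and completes (C).

This sharpens the two-dimensional picture of Ref.~\cite{ms} in three ways. The initial rise of $\cG$, fitted there with an $\alpha$-dependent power, is $\pi x$ for every $\alpha<-2$. The tail at $\alpha=-4$ is not a pure power. Finally, $\cG$ has an infinite mean for $-3\le\alpha<-2$, so in that range the mean link length decays more slowly than $\cT^{-1/2}$.

For the degrees, the limit in Eq.~(\ref{lln}) is $P(k)$ by definition. To bound the error (\ref{error}), apply Eq.~(\ref{lln}) to each $k\le J$, and to the values of $x$ that divide $\cG$ into $J$ parts of equal mass. The degrees above $J$ contribute at most $4/J$, because both mean degrees are at most 2. The intermediate values of $x$ contribute at most $1/J$, by monotonicity. Taking $J$ to be a small power of $\cT$ gives the stated bound on the mean error.

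The error then tends to zero almost surely along the sizes $\cT=n^p$, for a large integer $p$. Between consecutive sizes of this form, a vanishing fraction of the nodes and links is added, and the unit of length changes by a factor tending to 1. The convergence therefore holds along all $\cT$.

It remains to treat a convex body $\Omega$ with density $f$. We use the space $L\Omega$ with intensity $f(\bx/L)$. The proofs of Eq.~(\ref{stab}), of the bound on $\langle|Y-Y^R|\rangle$ and of the variance bound used only two properties of the space. The intensity lies between two positive constants, and balls of radius $r$ up to the diameter have volume comparable to $r^d$. Both hold here, uniformly in $L$ and in the choice of origin. The nodes within unit distance of the boundary form a mean fraction $O(1/L)$. Hence, as before, $P_\cT(k)-\langle P_\cT(k)\rangle\to0$ almost surely.

To identify the mean, centre the balls at $L\bx_0$ and fix $R$. For almost every $\bx_0\in\Omega$, the Lebesgue differentiation theorem shows that the intensity in the ball of radius $R$ tends in mean to the constant $f(\bx_0)$. The law of $Y^R$ thus tends to its law at that constant intensity. A constant intensity can be removed by changing the unit of length, which leaves the degrees unchanged. Letting $L\to\infty$ and then $R\to\infty$ gives $\langle Y\rangle\to vf(\bx_0)P(k)$. Integration over $\bx_0$ gives $\langle P_\cT(k)\rangle\to P(k)$ and completes (B).

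In summary, for every $\alpha<-d$ the modulated network locally forgets its early history and its distant surroundings, at least as fast as a power law. It has a unique scale-invariant limit, which determines the whole degree distribution and the whole link length scaling function. In contrast to the scale-free phase, the degree distribution depends only on $d$ and $\alpha$. We have not found $P(k)$ or the amplitudes $A$ and $\langle\Lambda^d\rangle$ in closed form, we have not optimized $\kappa$, and the method does not reach the critical point $\alpha=-d$.

\end{document}
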